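\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fa}{\mathbf{a}}
\newcommand{\fb}{\mathbf{b}}
\newcommand{\fc}{\mathbf{c}}
\newcommand{\fg}{\mathbf{g}}
\newcommand{\fp}{\mathbf{p}}
\newcommand{\fr}{\mathbf{r}}
\newcommand{\fs}{\mathbf{s}}
\newcommand{\fu}{\mathbf{u}}
\newcommand{\fv}{\mathbf{v}}
\newcommand{\fx}{\mathbf{x}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{^\mathsf{T}}
\newcommand{\sq}{^{\otimes 2}}
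\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}

\title{{\bf Identifiability of overcomplete ICA\\ for given source distributions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Seigal characterized the mixing matrices in independent component analysis (ICA) that can be recovered for every choice of sources with at most one Gaussian. For generic mixing of $I$ observations, their condition fails beyond about $I^2/2$ sources. We give a necessary and sufficient condition for identifiability when the source distributions are fixed, though unknown to the observer. For a broad class of distributions it involves one number per source, the variance of its largest Gaussian component. In particular, one Gaussian source can be mixed with any number of Laplace, uniform or Student sources without losing identifiability. We then determine what happens outside this class, obtaining a criterion for arbitrary sources that contains the theorem of Wang and Seigal. The criterion changes at the tail decay $\exp(-|x|^{3/2})$, where a threshold of $\binom{I+2}{3}+1$ sources appears. We also classify generic identifiability by the number of sources that have a Gaussian component.
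\end{abstract}

\section{Introduction}

In independent component analysis (ICA), a random vector $\fx\in\RR^I$ is modelled as
\begin{equation}\label{eq:ica}
\fx=A\fs ,
\end{equation}
where the sources $s_1,\ldots,s_J$ are independent and non-degenerate, and the mixing matrix $A\in\RR^{I\times J}$ has columns $\fa_1,\ldots,\fa_J$. The basic question is whether the law of $\fx$ determines the columns, up to order and scale. Sources with collinear columns can be merged, so we assume throughout that the columns of a mixing matrix are non-zero and pairwise non-collinear.

\begin{definition}\label{def:id}
The pair $(A,\fs)$ is \emph{identifiable} if the following holds. Whenever a model $B\fr$ has the law of $A\fs$, has at most $J$ sources, and has as many Gaussian sources as $\fs$, the matrix $B$ is obtained from $A$ by permuting and scaling columns.
\end{definition}

Comon proved that, for invertible $A$, the pair $(A,\fs)$ is identifiable exactly when at most one source is Gaussian~\cite{Comon}. In the overcomplete case $J>I$, a pair with no Gaussian source is still identifiable~\cite{KLR,EK04}, and a pair with two or more is not. The case of one Gaussian source was studied by Wang and Seigal. We write $\fb\sq=\fb\fb\T$, and count the zero vector as collinear with every vector.

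\begin{theorem}[{\cite[Theorem 1.5]{WS}}]\label{thm:WS}
The pair $(A,\fs)$ is identifiable for all $\fs$ with at most one Gaussian entry if and only if every real $\fb$ with $\fb\sq\in\Span\{\fa_1\sq,\ldots,\fa_J\sq\}$ is collinear with a column of $A$.
\end{theorem}

For generic $A$, this condition holds when $J\le\binom I2$ and fails when $J\ge\binom I2+2$, by~\cite[Theorem 1.9]{WS}. The underlying geometry is developed further in~\cite{RSW} and~\cite[Section 9]{Zhao}.

Unlike Comon's theorem, Theorem~\ref{thm:WS} is a statement about the worst choice of sources. When its condition fails, it does not tell us whether the model that generated the data is identifiable. This is the question we address. The answer depends on the Gaussian components of the non-Gaussian sources, whose relevance to identifiability goes back to Reiers{\o}l~\cite{Reiersol}. Forr\'e~\cite{Forre} proves identifiability in the presence of Gaussian noise for sources with no Gaussian component, when $A$ has full column rank. In a remark on complex ICA, Eriksson and Koivunen~\cite{EK06} suggest that one Gaussian source may be allowed if Gaussian components of the others are suitably excluded. We will see that, for real overcomplete ICA, this is true for the usual source distributions and false in general.

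Let $\varphi_s(t)=\EE e^{its}$ be the characteristic function of $s$. The \emph{Gaussian content} of $s$ is
\[
\tau(s)=\max\{\lambda\ge0:\ \varphi_s(t)e^{\lambda t^2/2}\text{ is a characteristic function}\}.
\]
It is the largest variance of an independent Gaussian summand of $s$. The maximum exists by L\'evy's continuity theorem, and $\varphi_s(t)e^{\lambda t^2/2}$ is a characteristic function exactly when $\lambda\le\tau(s)$. As in~\cite{Forre}, we call $s$ \emph{Gaussian-free} if $\tau(s)=0$.

\begin{definition}\label{def:tame}
A source $s$ is \emph{regular} if $\varphi_s$ does not vanish identically on any open interval. It is \emph{tame} if it is regular and satisfies at least one of
\begin{itemize}
\item[(T1)] $\varphi_s(t)e^{\lambda t^2/2}$ is unbounded for every $\lambda>\tau(s)$;
\item[(T2)] $\EE\exp(\alpha|s|^{3/2})<\infty$ for every $\alpha>0$.
\end{itemize}
\end{definition}

A source with $\EE e^{\alpha|s|}<\infty$ for some $\alpha>0$ is regular, since $\varphi_s$ is analytic. Sub-Gaussian sources, such as bounded sources and finite Gaussian mixtures, are tame by (T2). The Laplace, gamma, logistic, Student, Poisson and non-Gaussian stable distributions are Gaussian-free and tame by (T1). Adding an independent Gaussian preserves tameness.

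Suppose that $s_J$ is a standard Gaussian and that the other sources are non-Gaussian. Our criteria concern the equation
\begin{equation}\label{eq:main}
\fb\sq=\fa_J\sq+\sum_{j=1}^{J-1}\lambda_j\fa_j\sq .
\end{equation}
A real solution $(\fb,\lambda)$ is \emph{new} if $\fb$ is not collinear with a column of $A$. Our first result decides the identifiability of an individual model, for all $I$ and $J$.

\begin{theorem}\label{thm:pair}
Let $s_J$ be a standard Gaussian and let $s_1,\ldots,s_{J-1}$ be tame and non-Gaussian. Then $(A,\fs)$ is identifiable if and only if~\eqref{eq:main} has no new solution with $\lambda_j\le\tau(s_j)$ for all $j<J$. If $\fa_1^{\otimes3},\ldots,\fa_{J-1}^{\otimes3}$ are linearly independent, the same holds for regular sources.
\end{theorem}

For tame Gaussian-free sources, Comon's theorem therefore holds without any condition on the size or rank of $A$.

\begin{corollary}\label{cor:comon}
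Suppose that the non-Gaussian sources in~\eqref{eq:ica} are tame and Gaussian-free. Then $(A,\fs)$ is identifiable if and only if at most one source is Gaussian. In that case $A$ is unique even among models with any number of sources, Gaussian or not.
\end{corollary}

\begin{example}
The matrix $A=\left(\begin{smallmatrix}1&0&1\\0&1&1\end{smallmatrix}\right)$ fails the condition of Theorem~\ref{thm:WS}, see~\cite[Example 1.8]{WS}. Equation~\eqref{eq:main} and the bounds on $\lambda$ become
\[
b_1b_2=1,\qquad b_1^2\le1+\tau(s_1),\qquad b_2^2\le 1+\tau(s_2).
\]
So, for regular sources, $(A,\fs)$ is identifiable exactly when $s_1$ and $s_2$ are Gaussian-free.
\end{example}

One would like to remove the hypotheses on the sources from Theorem~\ref{thm:pair}. Our second result shows that this is impossible, and gives the criterion that takes its place. For $d\ge1$, define
\[
C_d=\bigl\{j<J:\ \fa_j^{\otimes d}\notin\Span\{\fa_l^{\otimes d}: l<J,\ l\ne j\}\bigr\}.
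\]

\begin{theorem}\label{thm:class}
Fix $A$, bounds $\tau_1,\ldots,\tau_{J-1}\in[0,\infty]$, and a row of the following table.
\begin{center}
\begin{tabular}{cll}
\hline
&Class of sources&Set $C$\\
\hline
{\rm(a)}&all sources&$C_1$\\
{\rm(b)}&regular sources&$C_3$\\
{\rm(c)}&sources with $\EE\exp(\alpha|s|^{3/2})<\infty$ for some $\alpha>0$&$C_3$\\
{\rm(d)}&sources with $\EE\exp(\alpha|s|^{3/2})<\infty$ for all $\alpha>0$&$\{1,\ldots,J-1\}$\\
{\rm(e)}&tame sources&$\{1,\ldots,J-1\}$\\
\hline
\end{tabular}
\end{center}
Let $s_J$ be a standard Gaussian. Then $(A,\fs)$ is identifiable for all non-Gaussian $s_1,\ldots,s_{J-1}$ in the class with $\tau(s_j)\le\tau_j$ if and only if~\eqref{eq:main} has no new solution with $\lambda_j\le\tau_j$ for all $j\in C$.
\end{theorem}

The competing sources $\fr$ are never required to lie in the class. Theorem~\ref{thm:WS} is row (a) with all $\tau_j=\infty$, applied to each choice of the Gaussian column, since an expression of $\fb\sq\neq0$ in terms of the $\fa_j\sq$ has a positive coefficient. Rows (c) and (d) show that the tail condition (T2) is sharp.

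Our third result concerns generic mixing. For $0\le k\le J-1$, call $A$ \emph{$k$-identifiable} if $(A,\fs)$ is identifiable whenever $s_J$ is Gaussian, the other sources are tame and non-Gaussian, and $s_{k+1},\ldots,s_{J-1}$ are Gaussian-free.

\begin{theorem}\label{thm:generic}
Let $I\ge4$.
\begin{enumerate}
\item If $J\le\binom I2$ or $k\le I-2$, a generic $A\in\RR^{I\times J}$ is $k$-identifiable.
\item If $J\ge\binom I2+2$ and $k\ge\binom I2$, a generic $A$ is not $k$-identifiable.
\item In all other cases, the set of $k$-identifiable matrices and its complement both have positive Lebesgue measure.
\end{enumerate}
Moreover, for $I\ge2$, generic $A$ and Gaussian $s_J$, the pair $(A,\fs)$ is identifiable for all regular Gaussian-free $s_1,\ldots,s_{J-1}$ if and only if $J\le\binom{I+2}3+1$.
\end{theorem}

The dependence on $I$ modulo $4$ in~\cite[Theorem 1.9]{WS} does not appear, even for $k=J-1$, because we specify which source is Gaussian.

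Section~\ref{sec:mult} reduces identifiability to an identity between polynomials. This gives an exact, but less explicit, criterion for every model with regular sources. Section~\ref{sec:char} proves Theorems~\ref{thm:pair} and~\ref{thm:class}, using a distribution that we construct in Section~\ref{sec:cubic}. Section~\ref{sec:generic} proves Theorem~\ref{thm:generic}.

\section{From identifiability to polynomial multipliers}\label{sec:mult}

We work with Gaussian noise of any covariance. Consider
\begin{equation}\label{eq:noisy}
\fx=\sum_{j=1}^n\fa_js_j+\fg ,
\end{equation}
where the $\fa_j$ are non-zero and pairwise non-collinear, the $s_j$ are non-degenerate and non-Gaussian, $\fg$ is Gaussian with covariance $\Sigma\succeq0$, and all terms are independent. We abbreviate $\varphi_j=\varphi_{s_j}$. A matrix $\Sigma'\succeq0$ is \emph{compatible} if the law of $\fx$ has a representation of the form~\eqref{eq:noisy}, with any number of terms, whose Gaussian term has covariance $\Sigma'$.

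ICA with one Gaussian source is the case $n=J-1$ and $\Sigma=\fa_J\sq$. The mean of the Gaussian term plays no role there. Indeed, if $A\fs$ has the law of $B\fr+\mathbf m$, then comparing the affine hulls of the supports shows that $\mathbf m$ lies in the column space of $B$, so it can be absorbed into $\fr$.

We use two classical facts, see~\cite[Chapter 7]{Lukacs}. If a characteristic function agrees near $0$ with an entire function, then the two agree on $\RR$, and the distribution has all exponential moments. If it agrees near $0$ with the exponential of a polynomial, then the distribution is Gaussian or degenerate; this is Marcinkiewicz's theorem. The next two lemmas are also classical~\cite[Chapter 10 and Lemma A.2.4]{KLR}, and we include their short proofs.

\begin{lemma}\label{lem:ridge}
Let $\fa_1,\ldots,\fa_m$ be non-zero and pairwise non-collinear, and let $h_1,\ldots,h_m$ be continuous. If $\sum_jh_j(\fa_j\T\fu)$ is a polynomial of degree at most two near the origin, then each $h_j$ is a polynomial near $0$. If this holds on $\RR^I$, then each $h_j$ is a polynomial on $\RR$.
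\end{lemma}

\begin{proof}
Fix $j$. For each $l\ne j$, choose $\fv_l$ with $\fa_l\T\fv_l=0$ and $\fa_j\T\fv_l=1$. Take one finite difference with step $\delta\fv_l$ for each $l\neq j$, and three with step $\delta\fa_j/\|\fa_j\|^2$. This shows that the difference of $h_j$ of order $m+2$ and step $\delta$ vanishes, for all small $\delta$. The mollifications of $h_j$ are therefore polynomials of degree at most $m+1$, and so is their limit $h_j$.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose that $\sum_l\fb_lr_l+\fg'$ is a second representation of the law of~\eqref{eq:noisy}, with noise covariance $\Sigma'$. After reordering, scaling and translating the $r_l$, its columns are $\fa_1,\ldots,\fa_n$, and the functions $\psi_j=\varphi_{r_j}$ satisfy
\begin{equation}\label{eq:cf}
\prod_{j=1}^n\psi_j(\fa_j\T\fu)=e^{\fu\T(\Sigma'-\Sigma)\fu/2}\prod_{j=1}^n\varphi_j(\fa_j\T\fu)\qquad(\fu\in\RR^I).
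\end{equation}
Near $0$ we have $\psi_j=\varphi_je^{P_j}$, for polynomials $P_j$ with $P_j(0)=P_j'(0)=0$ and
\begin{equation}\label{eq:poly}
\sum_{j=1}^nP_j(\fa_j\T\fu)=\tfrac12\fu\T(\Sigma'-\Sigma)\fu .
\end{equation}
In particular, $\Sigma'=\Sigma+\sum_j\lambda_j\fa_j\sq$, where $\lambda_j=P_j''(0)$ is real.
\end{lemma}

\begin{proof}
Rescale so that any $\fb_l$ collinear with some $\fa_j$ equals it. Take logarithms of the two expressions for the characteristic function of $\fx$ near the origin, and apply Lemma~\ref{lem:ridge} to all the columns that occur. A column that occurs on only one side would have a Gaussian or degenerate source, by Marcinkiewicz's theorem. So the columns agree, and $P_j=\log\psi_j-\log\varphi_j$ is a polynomial near $0$. We have $P_j(-t)=\overline{P_j(t)}$, so the even coefficients of $P_j$ are real and the odd ones are imaginary. Translating $r_j$ removes the linear term. The terms of degree one then show that $\fg$ and $\fg'$ have equal means, which gives~\eqref{eq:cf} and~\eqref{eq:poly}.
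\end{proof}

Hence a pair $(A,\fs)$ with one Gaussian source is non-identifiable exactly when $\fb\sq$ is compatible for some $\fb$ not collinear with a column of $A$. To go beyond Theorem~\ref{thm:WS}, we need information away from the origin.

\begin{definition}
A \emph{multiplier} of $s$ is a complex polynomial $P$ with $P(0)=P'(0)=0$ such that $\varphi_se^P$ is a characteristic function.
\end{definition}

Distributions related in this way are called $Q$-identical in~\cite{KS}. Polynomial factors of characteristic functions, and tensor powers of the columns, also appear in the conditions of~\cite{EK04} for uniqueness of the source distributions.

\begin{theorem}\label{thm:regular}
A matrix $\Sigma'\succeq0$ is compatible if~\eqref{eq:poly} holds for some multipliers $P_j$ of $s_j$. If $s_1,\ldots,s_n$ are regular, then the converse holds.
\end{theorem}

\begin{proof}
Given multipliers, take independent $r_j$ with characteristic functions $\varphi_je^{P_j}$. Then~\eqref{eq:cf} holds. If $r_j$ were Gaussian or degenerate, then $s_j$ would be too, by Marcinkiewicz's theorem. So $\Sigma'$ is compatible.

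Conversely, suppose that the $s_j$ are regular and apply Lemma~\ref{lem:local}. The right side of~\eqref{eq:cf} is non-zero on a dense open set, so the $r_j$ are regular. Fix $j$ and $t_0\in\RR$. For $l\ne j$, the function $\fa_l\T\fu$ is non-constant on the hyperplane $\fa_j\T\fu=t_0$. So this hyperplane has a point $\fu_0$ at which all factors of~\eqref{eq:cf} with index $l\ne j$ are non-zero. Restricting~\eqref{eq:cf} to the line $\fu_0+\RR\fa_j$ shows that, near $t_0$, the function $\psi_j$ is $\varphi_j$ times a continuous function without zeros. These local factors agree where they overlap, since $\varphi_j\ne0$ on a dense set. Hence $\psi_j=\varphi_je^{h_j}$ on $\RR$, with $h_j$ continuous and $h_j(0)=0$.

By~\eqref{eq:cf} and density, the continuous function $\sum_jh_j(\fa_j\T\fu)-\frac12\fu\T(\Sigma'-\Sigma)\fu$ takes values in $2\pi i\mathbb Z$. It is therefore zero. Lemma~\ref{lem:ridge} shows that $h_j$ is a polynomial on $\RR$, so $h_j=P_j$.
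\end{proof}

\section{Characterization for given sources}\label{sec:char}

We prove Theorems~\ref{thm:pair} and~\ref{thm:class}. A multiplier of degree at most two has the form $\lambda t^2/2$ with $\lambda\le\tau(s)$. The issue is whether terms of higher degree, or zeros of the characteristic functions, let us remove more variance than $\tau(s)$. For the model~\eqref{eq:noisy}, we define $C_d$ using $\fa_1,\ldots,\fa_n$.

\subsection{Sufficiency}

We begin with a variant of Marcinkiewicz's theorem; see~\cite{LO} for results of this type.

\begin{lemma}\label{lem:light}
If $s$ satisfies {\rm(T2)}, then its multipliers have degree at most two.
\end{lemma}

\begin{proof}
Let $M(z)=\EE e^{zs}$. For $r,\alpha>0$ we have $r|s|\le\alpha|s|^{3/2}+r^3/\alpha^2$. So $M$ is entire, and $\log|M(z)|\le o(r^3)$ uniformly for $|z|\le r$. Write a multiplier as $R(it)$, where $R$ is a real polynomial with leading term $\rho z^d$, and suppose that $d\ge3$. The function $Me^R$ is a moment generating function, so its modulus at $z$ is at most its value at $\re z$. That is,
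\[
\log|M(re^{i\theta})|\le\rho r^d(\cos^d\theta-\cos d\theta)+o(r^d),
\]
uniformly in $\theta$. The function $\cos^d\theta-\cos d\theta$ is positive for small $\theta\ne0$ and negative at $\theta=2\pi/d$. Whatever the sign of $\rho$, there are $\varepsilon>0$ and a fixed interval of angles on which $\log|M(re^{i\theta})|\le-\varepsilon r^d$ for large $r$. The mean of $\log|M|$ over $|z|=r$ thus tends to $-\infty$. By Jensen's formula it is at least $\log|M(0)|=0$, a contradiction.
\end{proof}

For sources that satisfy (T1), we do not bound the multipliers one at a time. We use instead that terms of even degree and equal sign cannot cancel in~\eqref{eq:poly}.

\begin{theorem}\label{thm:noise}
In~\eqref{eq:noisy}, suppose that all sources are regular, and that $s_j$ is tame for each $j\notin C_3$. Then the compatible matrices are the positive semidefinite matrices of the form
\[
\Sigma+\sum_{j=1}^n\lambda_j\fa_j\sq,\qquad\lambda_j\le\tau(s_j).
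\]
\end{theorem}

\begin{proof}
These matrices are compatible, by Theorem~\ref{thm:regular} with $P_j=\lambda_jt^2/2$. Conversely, let $\Sigma'$ be compatible. Take multipliers $P_j$ that satisfy~\eqref{eq:poly}, and put $\lambda_j=P_j''(0)$. We must show that $\lambda_j\le\tau(s_j)$.

If $j\in C_3$, some cubic form vanishes at all $\fa_l$ with $l\ne j$, but not at $\fa_j$. Multiplying it by powers of a linear form shows that $j\in C_d$ for all $d\ge3$. The terms of degree $d$ in~\eqref{eq:poly} then give $\deg P_j\le2$. The same bound holds if $s_j$ satisfies (T2), by Lemma~\ref{lem:light}. In both cases $\lambda_j\le\tau(s_j)$.

The remaining sources satisfy (T1). For real $t$, the function $\re P_j(t)$ is an even polynomial, and
\begin{equation}\label{eq:bounded}
|\varphi_j(t)|\,e^{\re P_j(t)}\le1 .
\end{equation}
Let $d$ be the largest degree of the polynomials $\re P_1,\ldots,\re P_n$, and suppose that $d\ge4$. Let $\rho_j$ be the coefficient of $t^d$ in $\re P_j$. If $\rho_j>0$, then~\eqref{eq:bounded} contradicts (T1). So all $\rho_j\le0$, and some $\rho_j<0$. But~\eqref{eq:poly} gives $\sum_j\rho_j(\fa_j\T\fu)^d=0$ for all $\fu$, which is impossible since $d$ is even. Hence $\re P_j=\lambda_jt^2/2$ for all $j$. Now~\eqref{eq:bounded} and (T1) give $\lambda_j\le\tau(s_j)$.
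\end{proof}

Theorem~\ref{thm:pair} is the case $\Sigma=\fa_J\sq$ and $\Sigma'=\fb\sq$. For tame Gaussian-free sources, Theorem~\ref{thm:noise} also says that $\Sigma$ is the largest compatible matrix, so the law of $\fx$ determines the noise covariance. Compare~\cite[Theorem 6.12]{Forre}, which assumes full column rank in place of tameness.

\begin{proof}[Proof of Corollary~\ref{cor:comon}]
If two sources are Gaussian, we standardize them and rotate by a generic angle to obtain a different mixing matrix. Otherwise we may assume that $\Sigma$ is $0$ or $\fa_J\sq$. A compatible matrix is $\Sigma-\sum_j\mu_j\fa_j\sq$, with $\mu_j\ge0$, where the sum is over the non-Gaussian sources. For each such $j$ there is $\fu\in\ker\Sigma$ with $\fa_j\T\fu\ne0$, so semidefiniteness forces $\mu_j=0$. Thus every competing model has the same non-Gaussian columns and the same covariance $\Sigma$ of its Gaussian part. Since $\Sigma$ has rank at most one, it determines the Gaussian columns.
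\end{proof}

\begin{remark}
The hypothesis of Corollary~\ref{cor:comon} is generic in the sense of Baire category. For rational $q$ and integer $m\ge1$, each of the conditions $\varphi_s(q)\ne0$ and $\sup_t|\varphi_s(t)|e^{t^2/m}>m$ defines an open set of laws in the weak topology. These sets are dense, as we see by adding a small atom in the first case and by using finitely supported laws in the second. Every law in their intersection is tame and Gaussian-free.
\end{remark}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:class}]
Suppose that $(A,\fs)$ is not identifiable. Lemma~\ref{lem:local} gives a new solution of~\eqref{eq:main} with $\lambda_j=P_j''(0)$. We show that $\lambda_j\le\tau(s_j)$ for $j\in C$. In rows (b) to (e) the sources are regular, so the $P_j$ are multipliers, and the bound was obtained in the proof of Theorem~\ref{thm:noise}. Note that the argument there for $j\in C_3$ does not use tameness. In row (a), let $j\in C_1$. Choose $\fu$ with $\fa_j\T\fu=1$ and $\fa_l\T\fu=0$ for the other $l<J$. Evaluating~\eqref{eq:cf} at $t\fu$ gives $\psi_j(t)=\varphi_j(t)e^{\lambda_jt^2/2}$ for all real $t$. So $\lambda_j\le\tau(s_j)$.
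\end{proof}

\subsection{Necessity}

We construct Gaussian-free sources from which any prescribed variances can be removed. For rows (b) and (c) we need the following distribution, which is built in Section~\ref{sec:cubic}.

\begin{proposition}\label{prop:cubic}
There is a non-degenerate Gaussian-free $y$, with $\EE\exp(\alpha|y|^{3/2})<\infty$ for some $\alpha>0$, that has a multiplier $\kappa t^2/2-i\gamma t^3$ with $\kappa>0$ and $\gamma\neq0$.
\end{proposition}

For row (a) we use characteristic functions that agree near the origin but differ elsewhere, a classical phenomenon~\cite{Lukacs}. We arrange that the mixture does not see the frequencies at which they differ.

\begin{proposition}\label{prop:gaps}
Let $D\subseteq\{1,\ldots,n\}$ be non-empty, and suppose that $\sum_{j\in D}c_j\fa_j=0$ with all $c_j\ne0$. For any real numbers $\lambda_j$, there are Gaussian-free $s_j$ and non-Gaussian $r_j$, all non-degenerate, such that
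\[
\prod_{j\in D}\varphi_{r_j}(\fa_j\T\fu)=\prod_{j\in D}\varphi_{s_j}(\fa_j\T\fu)\,e^{\lambda_j(\fa_j\T\fu)^2/2}\qquad(\fu\in\RR^I).
\]
\end{proposition}

\begin{proof}
Let $\Lambda=\max_j|\lambda_j|$ and $\omega(t)=\max(1-|t|,0)\,e^{-\Lambda t^2/2}$. Then $\omega$ is the characteristic function of a density $f$. Also $\omega(t)e^{\lambda_jt^2/2}$ is the characteristic function of a non-Gaussian variable, which we take as $r_j$. Put $S=\sum_j|c_j|$, $L=2S/\min_j|c_j|$ and $L_{jm}=L^{nm+j}$ for $m\ge1$. Let $s_j$ have density $f(x)\bigl(1+\sum_{m\ge1}2^{-m}\cos(L_{jm}x)\bigr)$. This function is non-negative, and its Fourier transform is
\[
\varphi_j(t)=\omega(t)+\sum_{m\ge1}2^{-m-1}\bigl(\omega(t-L_{jm})+\omega(t+L_{jm})\bigr).
\]
We have $\varphi_j=\omega$ on $(-1,1)$, so the density has integral one. Since $\varphi_j(L_{jm})\ge2^{-m-1}$, the function $\varphi_j(t)e^{\lambda t^2/2}$ is unbounded for all $\lambda>0$. So $s_j$ is Gaussian-free.

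It remains to show that $\prod_{j\in D}\varphi_j(\fa_j\T\fu)=\prod_{j\in D}\omega(\fa_j\T\fu)$. As $0\le\omega\le\varphi_j$, we may assume that the left side is non-zero. Then $|\fa_j\T\fu-\ell_j|<1$ for some $\ell_j\in\{0\}\cup\{\pm L_{jm}:m\geq 1\}$, and the linear relation gives $|\sum_jc_j\ell_j|<S$. The non-zero $|\ell_j|$ are distinct powers of $L$. If there are any, and $\ell\ge L$ is the largest, then
\[
\Bigl|\sum_jc_j\ell_j\Bigr|\ge\ell\Bigl(\min_j|c_j|-\frac SL\Bigr)=\frac{\ell S}{L}\ge S .
\]
Hence all $\ell_j$ are zero, and $\varphi_j(\fa_j\T\fu)=\omega(\fa_j\T\fu)$ for each $j\in D$.
\end{proof}

These sources satisfy (T1), so regularity cannot be dropped from Definition~\ref{def:tame}.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:class}]
Let $(\fb,\lambda)$ be a new solution with $\lambda_j\le\tau_j$ for $j\in C$. We find sources for which $\fb\sq$ is compatible. For $j\in C$, let $s_j$ be a Bernoulli variable plus an independent Gaussian of variance $\max(\lambda_j,0)$. It lies in all five classes, it has $\tau(s_j)=\max(\lambda_j,0)\le\tau_j$, and $P_j=\lambda_jt^2/2$ is a multiplier. Let $D$ be the complement of $C$ in $\{1,\ldots,J-1\}$. If $D$ is empty, as in rows (d) and (e), we conclude by Theorem~\ref{thm:regular}.

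Otherwise $C=C_d$ with $d=1$ or $3$. A generic linear relation among $\fa_1^{\otimes d},\ldots,\fa_{J-1}^{\otimes d}$ has the form $\sum_{j\in D}c_j\fa_j^{\otimes d}=0$, with all $c_j\ne0$. In row (a), we take $s_j$ and $r_j$ for $j\in D$ from Proposition~\ref{prop:gaps}. Together with $\psi_j=\varphi_je^{P_j}$ for $j\in C$, they satisfy~\eqref{eq:cf} with $\Sigma'=\fb\sq$.

In rows (b) and (c), take $y$ from Proposition~\ref{prop:cubic}. For $j\in D$ let $\theta_j$ be the real cube root of $c_j$, and scale the relation so that $\kappa\theta_j^2\ge\lambda_j$ for all $j\in D$. Let $s_j$ have the law of $\theta_jy$. It is Gaussian-free, and it has the multiplier
\[
P_j(t)=\lambda_jt^2/2-i\gamma c_jt^3 ,
\]
since lowering the quadratic coefficient of a multiplier amounts to adding a Gaussian. The cubic terms cancel in $\sum_jP_j(\fa_j\T\fu)$. So~\eqref{eq:poly} holds with $\Sigma'=\fb\sq$, and Theorem~\ref{thm:regular} applies.
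\end{proof}

\section{Sources with a cubic multiplier}\label{sec:cubic}

This section proves Proposition~\ref{prop:cubic}. Without the condition on the tails there is an explicit example, which is enough for row (b) of Theorem~\ref{thm:class}.

\begin{example}
The Airy function satisfies $\int_\RR\Ai(x)^2e^{zx}\,dx=e^{z^3/12}/(2\sqrt{\pi z})$ for $\re z>0$, see~\cite[Lemma 2.6]{Okounkov}. Let $y$ have density proportional to $e^x\Ai(x)^2$. This density has zeros, whereas a law with a Gaussian component has a continuous positive density. So $y$ is Gaussian-free. Setting $z=1+it$ gives
\[
\varphi_y(t)\,e^{t^2/4+it^3/12}=e^{it/4}(1+it)^{-1/2}.
\]
The right side is the characteristic function of $\frac14-\frac12Z^2$, for $Z$ standard Gaussian. So $t^2/4+it^3/12$ is a multiplier of $y$, although $\varphi_y$ is analytic and has no real zeros.
\end{example}

To get lighter tails, we construct the moment generating function first. We write $z=p+it$, and $K$ denotes constants that may change from line to line. Call an entire function $M$ \emph{admissible} if it is real on $\RR$ and there are $\delta\in(0,1)$, $\beta\in\RR$ and $c_\pm>0$ with
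\begin{align}
|M(z)|&\le K(1+|z|)^K\exp\bigl(|p|^3-\delta|p|t^2-\delta|t|^3\bigr)&&\text{for all }z,\label{eq:G1}\\
M(\pm z)&=(c_\pm+o(1))\,z^\beta e^{z^3}&&\text{as }z\to\infty,\ |\arg z|\le\delta.\label{eq:G2}
\end{align}
For admissible $M$ and real $\gamma,\kappa$, define
\begin{equation}\label{eq:inverse}
f_{\gamma,\kappa}(x)=\frac1{2\pi}\int_\RR M(z)\exp\bigl(\gamma z^3-\kappa z^2/2-xz\bigr)\,dt .
\end{equation}
By~\eqref{eq:G1} and Cauchy's theorem, this is a real-valued analytic function of $x$ that does not depend on $p$. It is integrable, as we see from $p=\pm1$, and its Fourier transform is $M(it)e^{\kappa t^2/2-i\gamma t^3}$. We call $f=f_{0,0}$ the \emph{inverse transform} of $M$. Taking $p=\pm\sqrt{|x|/3}$ gives
\begin{equation}\label{eq:tail}
|f(x)|\le K\exp(-|x|^{3/2}/3),
\end{equation}
and $\int f(x)e^{zx}\,dx=M(z)$ for all $z$.

\begin{lemma}\label{lem:saddle}
Let $M$ be admissible. There is $R$ such that $f_{\gamma,\kappa}(x)>0$ whenever $|x|\ge R$ and $|\gamma|,|\kappa|\le\delta/12$.
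\end{lemma}

\begin{proof}
Replacing $M(z)$ by $M(-z)$ and $\gamma$ by $-\gamma$, it suffices to treat $x\to+\infty$. Let $H(z)=(1+\gamma)z^3-\kappa z^2/2-xz$, and take $p$ to be the positive root of $H'$. Then $p\to\infty$, uniformly in $\gamma$ and $\kappa$, and
\[
H(p+it)=H(p)-\sigma^2t^2/2-i(1+\gamma)t^3,\qquad\sigma^2=6(1+\gamma)p-\kappa .
\]
For $|t|\le p^{-2/5}$, the integrand in~\eqref{eq:inverse} is $(c_++o(1))p^\beta e^{H(p)-\sigma^2t^2/2}$, uniformly, by~\eqref{eq:G2}. Since $\sigma p^{-2/5}\to\infty$, its integral over this range is $(c_++o(1))p^\beta e^{H(p)}\sqrt{2\pi}/\sigma$. For all $t$ and $p\ge1$, the modulus of the integrand is at most $K(1+|z|)^Ke^{H(p)-\delta pt^2/2}$, by~\eqref{eq:G1}. So the range $|t|>p^{-2/5}$ contributes at most $Kp^Ke^{H(p)}\exp(-\delta p^{1/5}/4)$, which is negligible.
\end{proof}

\begin{lemma}\label{lem:positive}
There is an admissible function whose inverse transform is positive on $\RR$.
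\end{lemma}

\begin{proof}
We use the standard estimates~\cite[Section 9.7]{DLMF}
\[
|\Ai(w)|\le K\bigl|e^{-\frac23w^{3/2}}\bigr|\quad(|\arg w|\le\pi),\qquad
\Ai(w)\sim\frac{e^{-\frac23w^{3/2}}}{2\sqrt\pi\,w^{1/4}}\quad(|\arg w|\le 7\pi/8).
\]
Define $c>0$ by $\frac43c^{3/2}\cos\frac\pi8=1$, and put
\[
M_1(z)=\Ai\bigl(ce^{3\pi i/4}z^2\bigr)\Ai\bigl(ce^{-3\pi i/4}z^2\bigr).
\]
This function is even and is real on $\RR$, so it suffices to consider $z=re^{i\theta}$ with $0\le\theta\le\pi/2$. The principal arguments of the two points at which $\Ai$ is evaluated are $2\theta\pm3\pi/4$ if $\theta\le\pi/8$. They are $2\theta-5\pi/4$ and $2\theta-3\pi/4$ if $\theta\ge\pi/8$. Adding the exponents gives $|M_1(z)|\le Ke^{h(p,t)}$, where
\[
h(p,t)=\begin{cases}r^3\cos3\theta=p^3-3pt^2&\text{if }\theta\le\pi/8,\\[2pt]
\tan\frac\pi8\cdot r^3\sin3\theta=\tan\frac\pi8\cdot(3p^2t-t^3)&\text{if }\theta\ge\pi/8.\end{cases}
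\]
In the first sector $t\le p$, so $h\le p^3-pt^2-t^3$. In the second, $p^3-h$ is positive away from the origin, because $3p^2t-t^3\le2p^3$ and $2\tan\frac\pi8<1$, and $h<0$ when $p=0$. By homogeneity it is at least a positive multiple of $r^3$. This proves~\eqref{eq:G1}. The asymptotic formula gives $M_1(z)\sim e^{z^3}/(4\pi\sqrt c\,z)$ for $|\theta|\le\pi/16$. So $M_1$ is admissible.

Its inverse transform $f_1$ is positive outside a compact set, by Lemma~\ref{lem:saddle}. We correct it by a positive function with lighter tails. Let $q(x)=\int_{x-1}^{x+1}f_1(v)^2\,dv$. Then $q>0$, since $f_1$ is analytic and non-zero. Its transform is
\[
Q(z)=\int_\RR q(x)e^{zx}\,dx=\frac{\sinh z}{\pi z}\int_\RR M_1\bigl(\tfrac p2+iv\bigr)M_1\bigl(\tfrac p2+i(t-v)\bigr)\,dv .
\]
From~\eqref{eq:G1} and $|v|^3+|t-v|^3\ge|t|^3/4$, we get $|Q(z)|\le K\exp(|p|^3/2-\delta|t|^3/8)$. Hence $M_1+\rho Q$ is admissible for each $\rho>0$, with a smaller value of $\delta$. For large $\rho$, its inverse transform $f_1+\rho q$ is positive everywhere.
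\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
Let $M_0$ be admissible, with inverse transform $f_0>0$. Choose $x_0$ with $f_0'(x_0)<0$, and let $f(x)=(x-x_0)^2f_0(x)$. The transform of $f$ is $M=M_0''-2x_0M_0'+x_0^2M_0$, and we claim that it is admissible. The exponent in~\eqref{eq:G1} varies by a bounded amount on the disc of radius $(1+|z|)^{-2}$ about $z$, so Cauchy's estimates give~\eqref{eq:G1} for $M$. They also show that the derivatives of $z^{-\beta}e^{-z^3}M_0(\pm z)$ tend to zero in a smaller sector. There $M(\pm z)=(9c_\pm+o(1))z^{\beta+4}e^{z^3}$, which is~\eqref{eq:G2}.

Let $y$ have density $f/M(0)$. It is Gaussian-free because $f(x_0)=0$, and it has the required tails by~\eqref{eq:tail}. Expanding~\eqref{eq:inverse} on the line $p=0$ gives
\[
f_{\gamma,\gamma^2}=f-\gamma f'''+O(\gamma^2)\qquad\text{as }\gamma\to0,
\]
uniformly on $\RR$. Let $\gamma>0$ be small. We have $f\ge0$ and $f'''(x_0)=6f_0'(x_0)<0$, so $f_{\gamma,\gamma^2}>0$ on a fixed open neighborhood of $x_0$. It is positive for $|x|\ge R$, by Lemma~\ref{lem:saddle}. On the remaining compact set $f$ has a positive minimum, so $f_{\gamma,\gamma^2}$ is positive there too. Thus $f_{\gamma,\gamma^2}/M(0)$ is a probability density, with characteristic function $\varphi_y(t)\exp(\gamma^2t^2/2-i\gamma t^3)$.
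\end{proof}

\section{Generic mixing}\label{sec:generic}

We now prove Theorem~\ref{thm:generic}. Let $N=\binom I2$, so that the symmetric $I\times I$ matrices form a space of dimension $N+I$. By row (e) of Theorem~\ref{thm:class}, the matrix $A$ is $k$-identifiable if and only if~\eqref{eq:main} has no new solution with
\begin{equation}\label{eq:signs}
\lambda_j\le0\qquad\text{for }k<j<J .
\end{equation}
This condition on $A$ is semialgebraic, and in particular measurable.

\subsection{The thresholds}

\begin{proof}[Proof of parts 1 and 2 and of the last statement in Theorem~\ref{thm:generic}]
If $J\le N$, a generic $A$ admits no new solution at all, by~\cite[Theorem 1.9]{WS}. Suppose that $k\le I-2$, and let $(\fb,\lambda)$ satisfy~\eqref{eq:main} and~\eqref{eq:signs}. By genericity, some $\fu$ is orthogonal to $\fa_1,\ldots,\fa_k,\fa_J$ and to no other column. Then $(\fb\T\fu)^2=\sum_{j>k}\lambda_j(\fa_j\T\fu)^2$, so $\lambda_j=0$ for $j>k$. The vectors $\fa_1,\ldots,\fa_k,\fa_J$ are linearly independent and $\fb\sq$ has rank at most one, so the other $\lambda_j$ vanish too. Hence $\fb=\pm\fa_J$. This proves part 1.

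For part 2, consider the map $(\fb,\lambda_1,\ldots,\lambda_N)\mapsto\fb\sq-\sum_{j\le N}\lambda_j\fa_j\sq$. The matrices $\fa_J\fv\T+\fv\fa_J\T$ form a space of dimension $I$, and $N$ generic squares span a complement to it. So the differential at $(\fa_J,0)$ is invertible. For small $\varepsilon>0$, the map therefore takes the value $\fa_J\sq-\varepsilon\fa_{N+1}\sq$ at a point with $\fb$ close to $\fa_J$. This solves~\eqref{eq:main} and~\eqref{eq:signs}. The vector $\fb$ is not collinear with $\fa_J$, since $\fa_1\sq,\ldots,\fa_{N+1}\sq,\fa_J\sq$ are linearly independent. It is too close to $\fa_J$ to be collinear with another column. So the solution is new.

Finally, consider regular Gaussian-free sources. If $J-1\le\binom{I+2}3$, the cubes of $J-1$ generic vectors are linearly independent, and Theorem~\ref{thm:pair} applies. There is no new solution with all $\lambda_j\le0$, as in the proof of Corollary~\ref{cor:comon}. If $J-1>\binom{I+2}3$, then $C_3$ is empty and $\fa_1\sq,\ldots,\fa_{J-1}\sq$ span all symmetric matrices. Every $\fb$ then occurs in a solution of~\eqref{eq:main}, and row (b) of Theorem~\ref{thm:class} gives a non-identifiable pair.
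\end{proof}

\subsection{The intermediate range}

For part 3 we have $I\ge4$, $J\ge N+1$ and $k\ge I-1$, and either $J=N+1$ or $k\le N-1$. We need to control the signs of the coefficients in~\eqref{eq:main}. We use the following results on quadrics.

\begin{theorem}[{\cite[Theorems 4.1 and 4.3, Corollary 5.9]{WS}}]\label{thm:quadrics}
Let $I\ge4$.
\begin{enumerate}
\item The span of the squares of $N+1$ generic vectors in $\CC^I$ contains the square of a vector that is collinear with none of them. For $N$ generic vectors it does not.
\item For each even $\ell$ with $0\le\ell\le2^{I-1}$, there is a non-empty open set of systems of $I-1$ real quadrics with exactly $2^{I-1}$ common zeros in $\PP_\CC^{I-1}$, of which $\ell$ are real. For a generic system, any $N+1$ of the zeros have linearly independent squares.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:nonid}
If $J\ge N+1$ and $k\ge I-1$, the matrices that are not $k$-identifiable have positive measure.
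\end{proposition}

\begin{proof}
Let $Z$ be the variety of complex matrices $(\fv_1,\ldots,\fv_{N+2})$ of size $I\times(N+2)$ and rank $I$ with
\[
\fv_1\sq+\cdots+\fv_I\sq=\fv_{I+1}\sq+\cdots+\fv_{N+2}\sq .
\]
The equation says that the rows span a totally isotropic subspace for the diagonal form of signature $(I,N+2-I)$. By Witt's theorem, $Z$ is a single orbit of the complex orthogonal group of this form, so it is smooth. It contains the real point $(\mathrm{Id}\mid\mathrm{Id}\mid0)$, since $N+2\ge2I$. The real orthogonal group is Zariski dense in the complex one, so the real points of $Z$ are Zariski dense.

Let $Z^\circ$ be the open subset of $Z$ on which no two columns are collinear. The map $Z^\circ\to(\PP_\CC^{I-1})^{N+1}$ that forgets $\fv_{N+2}$ is dominant. Indeed, for $N+1$ generic vectors, Theorem~\ref{thm:quadrics}(1) gives a further square in the span of their squares, with all coefficients non-zero, and we rescale the vectors to obtain a point of $Z^\circ$. The differential is therefore surjective on a non-empty Zariski open set, and so at a real point. Hence there is a non-empty open set of real tuples $(\fp_1,\ldots,\fp_{N+1})$ for which
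\[
\fb\sq=\sum_{l\le I}\mu_l\fp_l\sq-\sum_{l>I}\mu_l\fp_l\sq ,
\]
with all $\mu_l>0$ and with $\fb$ real and collinear with no $\fp_l$. Put $\fa_J=\fp_1$ and $\fa_j=\fp_{j+1}$ for $j\le N$. For almost every choice of the remaining columns, dividing by $\mu_1$ gives a new solution of~\eqref{eq:main} in which only $\lambda_1,\ldots,\lambda_{I-1}$ are positive.
\end{proof}

\begin{lemma}\label{lem:config}
For each sign $\epsilon=\pm1$ there is a non-empty open set of real tuples $(\fc_1,\ldots,\fc_{N+1})$ whose squares are a basis of a space $W$ with the following properties.
\begin{itemize}
\item[\rm(i)] If $\fv\ne0$ is orthogonal to $\fc_l$, then $\fc_l\fv\T+\fv\fc_l\T\notin W$.
\item[\rm(ii)] If $\fb$ is real and collinear with no $\fc_l$, and $\fb\sq=\sum_l\nu_l\fc_l\sq$, then $\epsilon\nu_{N+1}>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell$ be the even number among $N+1$ and $N+2$. We have $\ell\le2^{I-1}$, since $I\ge4$. Take a generic system as in Theorem~\ref{thm:quadrics}(2). Its quadrics, viewed as linear forms on symmetric matrices, cut out a space $W$ of dimension $N+1$. The squares of any $N+1$ real zeros are a basis of $W$. The zeros are simple, by B\'ezout's theorem, and this is property (i).

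If $\ell=N+1$, we let the $\fc_l$ be the real zeros, and (ii) is vacuous. If $\ell=N+2$, the squares of the real zeros satisfy one linear relation, whose coefficients are all non-zero. Both signs occur, as we see by taking the trace, and some sign occurs twice. Label two of the zeros $\fb$ and $\fc_{N+1}$, choosing coefficients of opposite signs if $\epsilon=1$ and of equal signs if $\epsilon=-1$. Label the others $\fc_1,\ldots,\fc_N$. Then (ii) holds. Since all zeros are simple, both properties persist when the $\fc_l$ are perturbed.
\end{proof}

\begin{proposition}\label{prop:id}
If $J=N+1$, or if $J>N+1$ and $k\le N-1$, the $k$-identifiable matrices have positive measure.
\end{proposition}

\begin{proof}
If $J=N+1$, take $\fa_j=\fc_j$ from Lemma~\ref{lem:config}, with $\epsilon=-1$. There is no new solution, since $\fa_J\sq$ has a positive coefficient in~\eqref{eq:main}.

In the second case, take a tuple from Lemma~\ref{lem:config} with $\epsilon=1$, and write $\fc=\fc_{N+1}$. Put $\fa_j=\fc_j$ for $j<N$ and $\fa_J=\fc_N$. We claim that $A$ is $k$-identifiable if $\fa_N,\ldots,\fa_{J-1}$ are close enough to $\fc$. The proposition then follows from Fubini's theorem.

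Let $\pi$ be the orthogonal projection with kernel $\Span\{\fc_1\sq,\ldots,\fc_N\sq\}$. We have $\pi(\fc\sq)\ne0$. Together with (ii), this shows that $\pi(\fb\sq)\neq0$ unless $\fb$ is collinear with one of $\fc_1,\ldots,\fc_N$. A new solution that satisfies~\eqref{eq:signs} therefore has
\[
0\ne\pi(\fb\sq)=\sum_{j=N}^{J-1}\lambda_j\pi(\fa_j\sq),\qquad\lambda_j\le0 .
\]
If the claim fails, we let $\fa_N,\ldots,\fa_{J-1}$ tend to $\fc$, and obtain unit vectors $\fb_m$ such that the direction of $\pi(\fb_m\sq)$ tends to that of $-\pi(\fc\sq)$. Pass to a subsequence with $\fb_m\to\fb$.

If $\pi(\fb\sq)\ne0$, then it is a negative multiple of $\pi(\fc\sq)$. So $\fb\sq\in W$ with $\nu_{N+1}<0$, contradicting (ii). Otherwise $\fb$ is collinear with some $\fc_l$, where $l\le N$. Then $\fb_m$ is a multiple of $\fc_l+t_m\fv_m$, with $\fv_m$ a unit vector orthogonal to $\fc_l$ and $0<t_m\to0$. We may assume that $\fv_m\to\fv$. Then
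\[
t_m^{-1}\,\pi\bigl((\fc_l+t_m\fv_m)\sq\bigr)\longrightarrow\pi(\fc_l\fv\T+\fv\fc_l\T),
\]
so this limit is a multiple of $\pi(\fc\sq)$. This contradicts (i).
\end{proof}

\noindent Part 3 of Theorem~\ref{thm:generic} follows from Propositions~\ref{prop:nonid} and~\ref{prop:id}.

\section{Conclusion}

For tame sources, the identifiability of ICA with one Gaussian source is decided by the mixing matrix and the Gaussian contents of the other sources. The quadratic limit on the number of sources is caused by these Gaussian components, and it disappears without them. For larger classes of sources, linear relations among the cubes of the columns, or among the columns themselves, create further ambiguity, and Theorem~\ref{thm:class} says exactly how much. Two questions remain.
\begin{itemize}
\item For an individual model whose sources are not regular, the condition in Theorem~\ref{thm:pair} is necessary and the condition in row (a) of Theorem~\ref{thm:class} is sufficient. Neither can be improved using only $A$ and the Gaussian contents. We do not know an explicit criterion for the models in between.
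\item In part 3 of Theorem~\ref{thm:generic}, how does the probability of $k$-identifiability behave for large matrices with independent Gaussian entries?
\end{itemize}

\begin{thebibliography}{DLMF}

\bibitem[Com94]{Comon}
P.~Comon. Independent component analysis, a new concept? \emph{Signal Processing}, 36(3):287--314, 1994.

\bibitem[DLMF]{DLMF}
\emph{NIST Digital Library of Mathematical Functions}. \url{https://dlmf.nist.gov}.

\bibitem[EK04]{EK04}
J.~Eriksson and V.~Koivunen. Identifiability, separability, and uniqueness of linear ICA models. \emph{IEEE Signal Processing Letters}, 11(7):601--604, 2004.

\bibitem[EK06]{EK06}
J.~Eriksson and V.~Koivunen. Complex random vectors and ICA models: identifiability, uniqueness, and separability. \emph{IEEE Transactions on Information Theory}, 52(3):1017--1029, 2006.

\bibitem[For26]{Forre}
P.~Forr\'e. Foundations of independent component analysis. arXiv:2608.13229, 2026.

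\bibitem[KLR73]{KLR}
A.~M. Kagan, Yu.~V. Linnik and C.~R. Rao. \emph{Characterization Problems in Mathematical Statistics}. Wiley, 1973.

\bibitem[KS16]{KS}
A.~M. Kagan and G.~J. Sz\'ekely. An analytic generalization of independence and identical distributiveness. \emph{Statistics \& Probability Letters}, 110:244--248, 2016.

\bibitem[LO77]{LO}
Yu.~V. Linnik and I.~V. Ostrovskii. \emph{Decomposition of Random Variables and Vectors}. American Mathematical Society, 1977.

\bibitem[Luk70]{Lukacs}
E.~Lukacs. \emph{Characteristic Functions}. Griffin, second edition, 1970.

\bibitem[Oko02]{Okounkov}
A.~Okounkov. Generating functions for intersection numbers on moduli spaces of curves. \emph{International Mathematics Research Notices}, 2002(18):933--957.

\bibitem[RSW24]{RSW}
K.~Ranestad, A.~Seigal and K.~Wang. A real generalized trisecant trichotomy. arXiv:2409.01356, 2024.

\bibitem[Rei50]{Reiersol}
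O.~Reiers{\o}l. Identifiability of a linear relation between variables which are subject to error. \emph{Econometrica}, 18(4):375--389, 1950.

\bibitem[WS26]{WS}
K.~Wang and A.~Seigal. Identifiability of overcomplete independent component analysis. \emph{Bernoulli}, 32(3):1713--1736, 2026. Statements are numbered as in arXiv:2401.14709 (January 2024).

\bibitem[Zha26]{Zhao}
G.~Zhao. Stochastic operator algebras: intrinsic cumulant geometry. arXiv:2606.29292, 2026.

\end{thebibliography}

\end{document}
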